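\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\conv}{conv}
\newcommand{\dg}{^{\circ}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Mixed areas and a lower bound for\\ Lebesgue's universal covering problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lebesgue's universal covering problem asks for the least area of a convex set
that contains a congruent copy of every planar set of diameter one. We prove that
this area is at least $0.8355$. The best earlier bound, $0.8344$, is due to
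Mishra. It comes from a computer search over the placements of a disc, a Reuleaux
triangle and a Reuleaux pentagon, and those three sets cannot yield more than
$0.83479$. We add the Reuleaux heptagon and replace the search by a dual argument.
Mixed areas bound the area of the convex hull from below by weighted integrals of
the support functions, and the weights are balanced so that the translations
cancel. The two remaining rotations are then treated separately. The resulting
certificate consists of three short tables that can be checked with a calculator.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Call a convex subset of the plane a \emph{universal cover} if it contains a
congruent copy of each planar set of diameter at most one, reflections being
allowed. Let $\Lambda$ be the infimum of the areas of universal covers. Lebesgue
put the question of its value to P\'al in 1914, and it is still open. The disc of
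diameter one is too small, since the equilateral triangle of side one sticks out
of it. The regular hexagon circumscribed about that disc is large enough.

Upper bounds have come from trimming the hexagon. P\'al~\cite{Pal} cut off two
corners, and further pieces were removed by Sprague~\cite{Sprague},
Hansen~\cite{Hansen}, and Baez, Bagdasaryan and Gibbs~\cite{BBG}. The smallest
area reached so far is $0.8440935944$, by Gibbs~\cite{Gibbs2018}.

Lower bounds have come from \emph{test sets}. One picks some sets of diameter one
and shows that their convex hull is large however they are placed. The disc and
the triangle gave P\'al~\cite{Pal} the bound $\pi/8+\sqrt3/4=0.8257\ldots$, and
Elekes~\cite{Elekes} raised it to $0.8271$ with regular $3^i$-gons. Later progress
has relied on computers. With the disc, the triangle and the regular pentagon,
Brass and Sharifi~\cite{BS} proved $0.832$ and Xie~\cite{Xie} certified $0.833$.
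With the two polygons replaced by Reuleaux polygons, Zeng~\cite{Zeng} certified
$0.834$ and Mishra~\cite{Mishra} certified $0.8344$. The last of these is the best
bound known to us, and its certificate has about $4.9\times10^8$ nodes.

Mishra also identifies two obstacles to going further. His three sets have a
placement with hull area below $0.83479$, so little more can be had from them. A
fourth set raises the dimension of the placement space from five to eight, where
he estimates that subdivision would need about $8.6\times10^{11}$ boxes merely to
recover $0.8344$. He asks for a dual argument that avoids the enumeration. We give
one, and apply it to four sets.

\begin{theorem}
\label{thm:main}
A convex set that contains congruent copies of the disc and of the regular
Reuleaux triangle, pentagon and heptagon, all of width one, has area at least
$0.8355$. In particular $\Lambda\ge0.8355$.
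\end{theorem}

Without the heptagon the same proof gives $0.8345$. No earlier lower bound is
used. Sections~\ref{sec:prelim}--\ref{sec:reduction} contain the analytic
argument, and Section~\ref{sec:computation} contains the numbers.

The idea is to share out the directions of the plane among the test sets. The
hull of the disc and the Reuleaux triangle is bounded, roughly, by three arcs of
the disc and six segments. Another body adds area when it reaches beyond these,
and mixed areas bound the gain by a weighted integral of its support function. If
the weights have their barycentre at the origin, the integral does not depend on
where the body is translated. We give some of the available weight to the
pentagon and reserve some for the heptagon. The pentagon then adds at least
$0.0088$ to P\'al's constant and the heptagon at least $0.001$, each for every
rotation of the other.

\subsection{Provenance of the test sets}

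Regular Reuleaux polygons were proposed as test sets, and studied numerically, by
Gibbs~\cite{Gibbs2014}. For the four sets used here, Mishra~\cite{Mishra} reports
a numerically optimised hull area of about $0.8365$, which bounds the minimum from
above. The normalisation of placements goes back to Brass and Sharifi~\cite{BS}.
The present paper adds the following.

\begin{enumerate}
\item A lower bound for the hull area of the four bodies that is affine in each
  translation and has no term coupling the pentagon to the heptagon
  (Proposition~\ref{prop:weights}).
\item A concavity property that reduces an interval of rotations of the pentagon
  to its two endpoints (Proposition~\ref{prop:interval}).
\item Four explicit weights for the pentagon and eight for the heptagon, which
  between them handle every placement (Section~\ref{sec:computation}).
\end{enumerate}

\subsection{Related work on mixed-area bounds}

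F\'ary and R\'edei~\cite{FR} proved that the hull area of two convex bodies is a
convex function of their relative translation. This can be read off from
Lemma~\ref{lem:hull}(ii) below, and it fails for three bodies, as Khandhawit
points out~\cite{Khandhawit}. For Moser's worm problem, mixed areas have been used
to bound hull areas by Mazur~\cite{Mazur}, whose work we know from the account
in~\cite{Khandhawit}, and by Khandhawit himself, who eliminates the translations
and is left with a minimisation over angles. We follow the same general plan.

\section{Preliminaries}
\label{sec:prelim}

Put $u(\theta)=(\cos\theta,\sin\theta)$ and $x^+=\max(x,0)$. Particular angles are
named in degrees, but all integrals and derivatives are taken in radians. An
integral with no domain is over the whole circle, and one with no measure is with
respect to $d\theta$. Inequalities between step functions are meant almost
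everywhere.

\subsection{Test sets}

Let $D$ be the closed disc of radius $1/2$ about the origin. For odd $n\ge3$ put
$R_n=1/(2\cos\frac{\pi}{2n})$, and let $B_n$ be the intersection of the closed
unit discs centred at the points $R_nu(2\pi j/n)$. This is the \emph{regular
Reuleaux $n$-gon}, and those points are its \emph{corners}. It has constant width
one and hence diameter one. Every universal cover therefore contains copies of
$D,B_3,B_5,B_7$, so the second assertion of Theorem~\ref{thm:main} follows from
the first.

\subsection{Support functions and hulls}

A compact convex set $K$ has support function
$h_K(\theta)=\max_{x\in K}\ip{x}{u(\theta)}$. We use the following standard
facts~\cite[Chapters 1, 4 and 5]{Schneider}. The support function of
$\conv(K\cup L)$ is $\max(h_K,h_L)$. The distribution $S_K=h_K+h_K''$ is a
non-negative measure on the circle, the \emph{surface area measure} of $K$.
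Finally,
\begin{equation}
\label{eq:mixed}
  \area K=\frac12\int h_K\,dS_K,\qquad \int h_K\,dS_L=\int h_L\,dS_K ,
\end{equation}
the second identity being the symmetry of the mixed area.

\begin{lemma}
\label{lem:hull}
Let $K,L,T$ be compact convex sets and let $N=\conv(L\cup T)$.
\begin{enumerate}
\item[(i)] If $N\subseteq K$ then
  $\area K\ge\area N+\frac12\int(h_K-h_N)\,dS_N$.
\item[(ii)] $\area N=\area L+\frac12\int(h_N-h_L)\,d(S_L+S_T)$.
\item[(iii)] If $S_L\ge\frac12d\theta$ and $S_T\ge\frac12d\theta$ on an open set,
  then $S_N\ge\frac12d\theta$ on that set.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:mixed}, $\area K-\area N=\frac12\int(h_K-h_N)\,d(S_K+S_N)$, and
dropping $S_K$ gives (i). Apply the same identity to $N$ and $L$. On the open set
where $h_N>h_L$ we have $h_N=h_T$, hence $S_N=S_T$, and (ii) follows. For (iii), a
continuous function $\varphi$ satisfies $\varphi+\varphi''\ge0$ on a short
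interval exactly when its positively homogeneous extension is convex on the
corresponding sector. This property passes from $h_L-\frac12$ and $h_T-\frac12$ to
their maximum.
\end{proof}

\subsection{Reuleaux polygons}

Since $B_n$ has an axis of symmetry, any congruent copy $B_n'$ is obtained by a
rotation through some angle $\rho_n$ followed by a translation $t_n$. We describe
it by its \emph{excess} over the disc,
\[
  f_n(\theta)=h_{B_n'}(\theta)-\tfrac12=f_n^0(\theta-\rho_n)+\ip{t_n}{u(\theta)},
\]
where
\begin{equation}
\label{eq:excess}
  f_n^0(\theta)=R_n\cos\theta-\tfrac12\quad\text{for }|\theta|\le\tfrac{\pi}{2n},
  \qquad f_n^0\bigl(\theta+\tfrac\pi n\bigr)=-f_n^0(\theta).
\end{equation}
The function $f_n$ is continuously differentiable, and
$f_n(\theta+\pi)=-f_n(\theta)$. The outer normals of the circular arcs of $B_n'$
form the set $\mathcal A_n=\{\theta:\cos n(\theta-\rho_n)<0\}$, and
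$S_{B_n'}=\one_{\mathcal A_n}d\theta$. Equivalently,
\begin{equation}
\label{eq:ode}
  f_n+f_n''=\tfrac12\ \text{ on }\mathcal A_n,\qquad
  f_n+f_n''=-\tfrac12\ \text{ on }\mathcal A_n+\pi .
\end{equation}

\section{The disc and one Reuleaux polygon}
\label{sec:two}

For the disc together with a single polygon, the hull area can be written down
exactly. Put $e_n=\frac n4\bigl(\tan\frac{\pi}{2n}-\frac{\pi}{2n}\bigr)$.

\begin{lemma}
\label{lem:two}
For every copy $B_n'$ of $B_n$,
\[
  \area\conv(D\cup B_n')
  =\frac\pi4+e_n+\int_{\mathcal A_n}f_n^+
  =\frac\pi4-e_n+\frac14\int|f_n| .
\]
\end{lemma}

\begin{proof}
Let $P$ and $Q$ be the integrals of $f_n^+$ over $\mathcal A_n$ and
$\mathcal A_n+\pi$. By Lemma~\ref{lem:hull}(ii) the area is
$\frac\pi4+\frac34P+\frac14Q$. From $f_n(\theta+\pi)=-f_n(\theta)$ we get
$P+Q=\frac12\int|f_n|$ and $Q-P=\int_{\mathcal A_n+\pi}f_n$. The integral of $u$
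over $\mathcal A_n+\pi$ vanishes by rotational symmetry, so \eqref{eq:excess}
gives $Q-P=4e_n$. Both formulas follow.
\end{proof}

For $n=3$ the first formula exhibits P\'al's constant
\[
  A_0=\frac\pi4+e_3=\frac\pi8+\frac{\sqrt3}4>0.82571
\]
together with a non-negative remainder. We shall use that remainder to control
the translation of the triangle.

\section{Reduction to a finite computation}
\label{sec:reduction}

From now on $K$ is the convex hull of copies of the four test sets, and we assume
for a contradiction that
\begin{equation}
\label{eq:assume}
  \area K<0.8355 .
\end{equation}

\subsection{The gauge}

Move $K$ so that its disc is $D$ and $\rho_3=0$. The angle $\rho_5$ is defined
modulo $72\dg$. Rotating the whole arrangement through $120\dg$, or reflecting it
in the horizontal axis, keeps the normalisation. Since $\gcd(72,120)=24$, we may
assume
\[
  \rho:=\rho_5\in[0\dg,12\dg].
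\]
Write $t=t_3$ and $R=R_5$, and let $V_j=Ru(\rho+j\cdot72\dg)+t_5$ be the corners
of the pentagon. The set $\mathcal A_3$ is now $J=J_1\cup J_2\cup J_3$, where
\[
  J_1=(30\dg,90\dg),\qquad J_2=(150\dg,210\dg),\qquad J_3=(270\dg,330\dg).
\]
We call the six endpoints of these intervals \emph{ends}. For an end $\theta$, let
$\sigma(\theta)$ be $+1$ if it is a left endpoint and $-1$ if it is a right
endpoint. Put $\tau=1/(2\sqrt3)$. By \eqref{eq:excess}, for an end $\theta$ and
$0\le x\le60\dg$,
\begin{equation}
\label{eq:nearend}
  f_3^0\bigl(\theta+\sigma(\theta)x\bigr)=\tfrac12(1-\cos x)-\tau\sin x .
\end{equation}
So if $J(\theta,x)$ is the subinterval of $J$ of length $x$ abutting $\theta$,
then
\begin{equation}
\label{eq:zone}
  \int_{J(\theta,x)}f_3=\ip{t}{U(\theta,x)}-\kappa(x),
\end{equation}
where
\[
  U(\theta,x)=\sin x\;u(\theta)+\sigma(\theta)(1-\cos x)\,u'(\theta),\qquad
  \kappa(x)=\tau(1-\cos x)-\tfrac12(x-\sin x).
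\]

\subsection{Confining the placements}

Rough bounds on the translations will be enough.

\begin{lemma}
\label{lem:apriori}
$|t|<0.073$, $|t_5|<0.081$ and $|t_7|<0.081$.
\end{lemma}

\begin{proof}
We have $\int f_n^0\,u=0$ by symmetry, so $\int f_n\,u=\pi t_n$ and
$\int|f_n|\ge\pi|t_n|$. As $e_7<e_5<0.01346$, the second formula of
Lemma~\ref{lem:two} gives $\frac\pi4(1+|t_n|)<0.8355+0.01346$ for $n=5,7$. Hence
$|t_n|<0.081$.

The first formula gives $\int_Jf_3^+<0.0098$. Choose consecutive ends $\theta$ and
$\theta+60\dg$ with the direction of $t$ between them. Then
$\ip{t}{u(\theta)+u(\theta+60\dg)}\ge\frac32|t|$. The two ends have opposite signs
$\sigma$, and $|u'(\theta)-u'(\theta+60\dg)|=1$. Adding \eqref{eq:zone} for both
with $x=12\dg$ yields
\[
  0.0098>\bigl(\tfrac32\sin12\dg-1+\cos12\dg\bigr)|t|-2\kappa(12\dg)
  \ge0.29\,|t|-0.0111,
\]
so $|t|<0.073$.
\end{proof}

The pentagon will enter mainly through its right-hand part. The points $V_1$ and
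$V_1-u(90\dg)$ are the top and bottom points of $B_5'$. Let $T$ be the part of
$B_5'$ on or to the right of the vertical chord joining them.

\begin{lemma}
\label{lem:T}
$h_T=\frac12+f_5$ on $[-90\dg,90\dg]$, and $h_T<\frac12$ on
$\Omega=(125\dg,235\dg)$.
\end{lemma}

\begin{proof}
The set $T$ contains the support points of $B_5'$ for all directions in
$[-90\dg,90\dg]$, which gives the first claim. It lies in the horizontal
half-strip to the right of the chord, so on $\Omega$ its support function is
attained at an endpoint of the chord. Let $\theta\in\Omega$. Since
$72\dg\le\rho+72\dg\le84\dg$,
\[
  \ip{V_1}{u(\theta)}\le R\cos41\dg+|t_5|<0.397+0.081 .
\]
The point $V_1-u(90\dg)-t_5$ has positive first coordinate and second coordinate
in $[-\frac12,0]$, so
$\ip{V_1-u(90\dg)}{u(\theta)}\le\frac12\sin55\dg+|t_5|<0.410+0.081$.
\end{proof}

\subsection{The weighted estimate}

Two sets of directions govern the sharing of weight:
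\begin{align*}
  E&=(30\dg,54\dg+\rho)\cup(270\dg,270\dg+\rho)\cup(306\dg+\rho,330\dg),\\
  \Sigma&=(30\dg,50\dg)\cup(153\dg,207\dg)\cup(318\dg,330\dg).
\end{align*}
The first is $\mathcal A_5\cap(J_1\cup J_3)$, so $S_T=d\theta$ on $E$. The second
is reserved for the heptagon. Note that $\Sigma\setminus\Omega\subseteq E$ for
every $\rho\in[0\dg,12\dg]$.

\begin{definition}
A pair $(w_5,w_7)$ of non-negative step functions is \emph{admissible} if $w_5$
vanishes outside $J_1\cup J_3$ and
\[
  w_7\le\tfrac14\one_\Sigma,\qquad w_5+w_7\le\tfrac14+\tfrac12\one_E .
\]
\end{definition}

The pentagon also receives point weights at the three ends $\theta_1=90\dg$,
$\theta_2=150\dg$ and $\theta_3=210\dg$, where we use its corners $V_1,V_2,V_3$.
For $k=1,2,3$ put
\[
  \sigma_k=\sigma(\theta_k),\qquad y_k=V_k-\tfrac12u(\theta_k),\qquad
  W_k=\tau\ip{y_k}{u(\theta_k)}+\sigma_k\det(t,y_k).
\]
Thus $(\sigma_1,\sigma_2,\sigma_3)=(-1,1,-1)$. Given $\alpha,\beta\ge0$ with
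$\alpha+\beta\le1$, the point weights are
\[
  (\omega_1,\omega_2,\omega_3)=(\beta,\ \alpha+\beta,\ \alpha).
\]
They use up part of the remainder in Lemma~\ref{lem:two}. The amount is recorded
by the step function $\lambda$ on $J$ with the following values, the intervals
being in degrees.
\[
\begin{array}{c|cccccc}
  \theta&(30,60)&(60,90)&(150,180)&(180,210)&(270,300)&(300,330)\\ \hline
  \lambda&\omega_3/4&\omega_1/2&\omega_2/2&\omega_3/2&\omega_1/4&\omega_2/4
\end{array}
\]

\begin{proposition}
\label{prop:weights}
For every admissible pair $(w_5,w_7)$ and all $\alpha,\beta\ge0$ with
$\alpha+\beta\le1$,
\[
  \area K\ \ge\ A_0+\int w_5f_5+\int w_7f_7+\frac12\sum_{k=1}^3\omega_kW_k
  +\int_J(1-w_5-w_7-\lambda)f_3^+ .
\]
\end{proposition}

\begin{proof}
Let $L=\conv(D\cup B_3')$ and $N=\conv(L\cup T)$, so that
$L\subseteq N\subseteq K$. Put
\[
  p=h_L-\tfrac12=f_3^+,\qquad q=h_N-\tfrac12,\qquad g=h_K-\tfrac12 .
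\]

\emph{Step 1: the measure $S_L$.}
At angular distance $25\dg$ from an end,
$|f_3^0|=R_3\cos5\dg-\frac12>0.075>|t|$. So $f_3$ is negative at
$\theta_k+\sigma_k25\dg$ and positive at $\theta_k-\sigma_k25\dg$. If
$f_3(\theta_k)>0$, let $z_k$ be the first zero of $f_3$ met on moving from
$\theta_k$ into $J$. If $f_3(\theta_k)<0$, let it be the first zero in the other
direction. Otherwise let $z_k=\theta_k$. Write $I_k$ for the open interval between
$\theta_k$ and $z_k$. It is shorter than $25\dg$, and either $I_k\subseteq J$ and
$f_3>0$ on $I_k$, or $I_k\cap J=\emptyset$ and $f_3<0$ on $I_k$.

The number $s_k=-\sigma_kf_3'(z_k)$ is non-negative. This follows from the choice
of $z_k$, or from \eqref{eq:nearend} and $|t|<\tau$ when $z_k=\theta_k$. It is the
jump of $p'$ at $z_k$, so $S_L$ has an atom of mass $s_k$ there. By
Lemma~\ref{lem:hull}(iii), $S_L\ge\frac12d\theta$ on $J$. On $I_k$ we have
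$S_L=d\theta$ if $I_k\subseteq J$, and $S_L=\frac12d\theta$ otherwise. The $I_k$
are disjoint, so
\[
  S_L\ \ge\ \mu:=\tfrac12\one_J\,d\theta+\sum_{k=1}^3\mu_k,
  \qquad\text{where }\mu_k=\tfrac12\one_{I_k}\,d\theta+s_k\delta_{z_k}.
\]

\emph{Step 2: passing from $L$ to $K$.}
On $\Omega$ we have $h_N=h_L$ by Lemma~\ref{lem:T}, so $S_N=S_L\ge\mu$ there. On
$\Sigma\setminus\Omega$ we have $\mu=\frac12d\theta$ and $S_T=d\theta$, so
$S_N\ge\mu$ by Lemma~\ref{lem:hull}(iii). Define $\gamma=g$ on $\Sigma\cup\Omega$
and $\gamma=q$ elsewhere. Then $\gamma\ge q\ge p$, and parts (i) and (ii) of
Lemma~\ref{lem:hull} give
\begin{align}
  \area K&\ge\area L+\frac12\int(q-p)\,d(S_L+S_T)+\frac12\int(g-q)\,dS_N\notag\\
  &\ge\area L+\frac14\int_J(\gamma-p)+\frac12\int_E(q-p)
     +\frac12\sum_{k=1}^3\int(\gamma-p)\,d\mu_k .\label{eq:split}
\end{align}
By Lemma~\ref{lem:two}, $\area L=A_0+\int_Jp$. Also $q\ge f_5$ on $J_1\cup J_3$
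and $\gamma\ge f_7$ on $\Sigma$. Admissibility therefore gives, on $J$,
\begin{equation}
\label{eq:pointwise}
\begin{split}
  \tfrac14(\gamma-p)+\tfrac12\one_E(q-p)
  &\ge w_7(\gamma-p)+w_5(q-p)\\
  &\ge w_5f_5+w_7f_7-(w_5+w_7)p .
\end{split}
\end{equation}

\emph{Step 3: moving the atoms to fixed directions.}
Fix $k$ and let $\varphi(\theta)=\ip{V_k}{u(\theta)}-\frac12$. Then
$\gamma\ge\varphi$ on $I_k\cup\{z_k\}$. For $k=1$ this holds because $V_1\in T$,
and for $k=2,3$ because $V_k\in K$ and $I_k\cup\{z_k\}\subseteq\Omega$. Consider
the Wronskian
\[
  W=\sigma_k(f_3\varphi'-\varphi f_3').
\]
We have $W(z_k)=s_k\varphi(z_k)$. At $\theta_k$ we have $f_3=\ip tu$,
$\sigma_kf_3'=-\tau+\sigma_k\ip t{u'}$, $\varphi=\ip{y_k}u$ and
$\varphi'=\ip{y_k}{u'}$, so $W(\theta_k)=W_k$. From $\varphi+\varphi''=-\frac12$
and \eqref{eq:ode},
\[
  \sigma_kW'=-\tfrac12(f_3+\varphi)\ \text{ on }J,\qquad
  \sigma_kW'=\tfrac12(\varphi-f_3)\ \text{ on }J+\pi .
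\]
Integrating over $I_k$ gives, in both cases of Step 1,
\[
  s_k\varphi(z_k)=W_k-\frac12\int_{I_k}(|f_3|+\varphi).
\]
Since $\gamma-p\ge0$, $0\le\omega_k\le1$ and $p(z_k)=0$, it follows that
\begin{equation}
\label{eq:atom}
  \frac12\int(\gamma-p)\,d\mu_k\ \ge\ \frac{\omega_k}2\int(\varphi-p)\,d\mu_k
  =\frac{\omega_k}2W_k-\frac{\omega_k}4\int_{I_k}(|f_3|+p).
\end{equation}
The subtracted term equals $\frac{\omega_k}2\int_{I_k}p$ if $I_k\subseteq J$.
Otherwise it equals $\frac{\omega_k}4\int_{I_k+\pi}p$, and $I_k+\pi\subseteq J$.
The three subtracted terms thus total at most $\int_J\lambda p$. Substituting
\eqref{eq:pointwise} and \eqref{eq:atom} into \eqref{eq:split} completes the
proof.
\end{proof}

\subsection{The bound on an interval of rotations}

We let the weight of the pentagon turn with it. Fix a step function $w\ge0$, take
$w_5(\theta)=w(\theta-\rho)$, and put
\[
  C=\int wf_5^0,\qquad m_0=\int w\,u .
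\]
Then $m=(m_x,m_y)=\int w_5\,u$ is $m_0$ rotated through $\rho$. Define
$\alpha$ and $\beta$, as functions of $\rho$, by
\begin{equation}
\label{eq:ab}
  4m=\alpha\,u(0\dg)+\beta\,u(300\dg),\qquad\text{that is,}\qquad
  \beta=-\frac{8m_y}{\sqrt3},\quad\alpha=4m_x-\frac\beta2 .
\end{equation}
This choice removes $t_5$ from the estimate. To state what is left, let
$\ell=2R\sin36\dg=(\sqrt5-1)/2$ and
\begin{align*}
  a(\rho)&=\tfrac\tau2(2R\cos6\dg\cos\rho-1),&
  Y_1(\rho)&=\ell\,u(\rho)-\tfrac12u(0\dg),\\
  b(\rho)&=a(12\dg-\rho),&
  Y_2(\rho)&=\ell\,u(108\dg+\rho)-\tfrac12u(120\dg),
\end{align*}
and set
\begin{equation}
\label{eq:PhiG}
  \Phi=C+\alpha a+\beta b,\qquad G=\tfrac12(\alpha Y_1+\beta Y_2).
\end{equation}

\begin{lemma}
\label{lem:cancel}
We have
\[
  \int w_5f_5+\frac12\sum_{k=1}^3\omega_kW_k=\Phi(\rho)+\ip{G(\rho)}t .
\]
For fixed $t$ with $|t|<0.073$, the right side is a concave function of $\rho$ on
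any subinterval of $[0\dg,12\dg]$ on which $\alpha,\beta\ge0$.
\end{lemma}

\begin{proof}
First, $\int w_5f_5=C+\ip m{t_5}$. The vectors $y_2-y_3$ and $y_2-y_1$ are $Y_1$
and $Y_2$ turned through $+90\dg$, so $\det(t,y_2-y_3)=\ip t{Y_1}$ and
$\det(t,y_2-y_1)=\ip t{Y_2}$. Using $\sqrt3\,\tau=\frac12$ we find
\begin{align*}
  W_2+W_3&=2a-\tfrac12\ip{t_5}{u(0\dg)}+\ip t{Y_1},\\
  W_2+W_1&=2b-\tfrac12\ip{t_5}{u(300\dg)}+\ip t{Y_2}.
\end{align*}
Multiply these by $\alpha/2$ and $\beta/2$ and add. By \eqref{eq:ab} the terms in
$t_5$ sum to $-\ip m{t_5}$, which proves the identity.

Differentiating \eqref{eq:ab} gives
\begin{equation}
\label{eq:derivs}
  \alpha'=\frac{\alpha+2\beta}{\sqrt3},\qquad
  \beta'=-\frac{2\alpha+\beta}{\sqrt3},\qquad
  \alpha''=-\alpha,\qquad\beta''=-\beta .
\end{equation}
On $[0\dg,12\dg]$ we have $a,b\ge0$, $a'\le0\le b'$ and $a'',b''\le-\tau/2$. Hence
\[
  \Phi''\le-\tfrac\tau2(\alpha+\beta)\le-0.144(\alpha+\beta).
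\]
Moreover $|Y_i|\le\ell-\frac12+\frac{\pi}{15}\ell<\frac14$,
$|Y_i'|=|Y_i''|=\ell$ and $|\alpha'|+|\beta'|=\sqrt3(\alpha+\beta)$. Hence
\[
  |G''|\le\tfrac12\bigl(\tfrac14+2\sqrt3\,\ell+\ell\bigr)(\alpha+\beta)
  \le1.6(\alpha+\beta).
\]
Concavity follows because $1.6\cdot0.073<0.144$.
\end{proof}

\begin{proposition}
\label{prop:interval}
Let $[\rho^-,\rho^+]\subseteq[0\dg,12\dg]$, and let $w$ and $c$ be non-negative
step functions such that, for every $\rho\in[\rho^-,\rho^+]$,
\begin{enumerate}
\item[(a)] the pair $(w_5,\frac14\one_\Sigma)$ is admissible;
\item[(b)] $\alpha,\beta\ge0$ and $\alpha+\beta\le1$;
\item[(c)] $c\le1-w_5-\frac14\one_\Sigma-\lambda$ on $J$.
\end{enumerate}
If the rotation of the pentagon lies in $[\rho^-,\rho^+]$, then there is
$\rho^*\in\{\rho^-,\rho^+\}$ such that, for every finite union of intervals
$F\subseteq\Sigma$,
\[
  \area K\ \ge\ A_0+\frac14\int_Ff_7
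  +\Phi(\rho^*)+\ip{G(\rho^*)}t+\int_Jc\,f_3^+ .
\]
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:weights} at the actual rotation, with
$w_7=\frac14\one_F$, and bound its last term using (c). By Lemma~\ref{lem:cancel}
the terms belonging to the pentagon sum to $\Phi(\rho)+\ip{G(\rho)}t$, and by
concavity this is at least its value at one of the two endpoints.
\end{proof}

\section{The certificate}
\label{sec:computation}

It remains to choose $F$, $w$ and $c$. All angles in the tables are in degrees.

\subsection{The heptagon}

The set $F$ should have almost no first Fourier moment, so that $t_7$ hardly
matters, and a large seventh moment pointing in a prescribed direction. If $F$ is
a disjoint union of intervals $(\xi,\eta)$, these moments are
\begin{align*}
  \int_Fu&=\sum(\sin\eta-\sin\xi,\ \cos\xi-\cos\eta),\\
  Z(F):=7\int_Fu(7\theta)\,d\theta&=\sum(\sin7\eta-\sin7\xi,\ \cos7\xi-\cos7\eta).
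\end{align*}

\begin{table}[ht]
\centering\small
\begin{tabular}{clllcc}
\toprule
$j$&\multicolumn{3}{c}{intervals of $F_j$}&$Z(F_j)$&$d_j$\\
\midrule
1&$(41,50)$&$(153.13,161.56),\ (199,207)$&$(318,329)$&$(2.276,\ 0.567)$&2.250\\
2&$(43,50)$&$(155.68,167.18),\ (203,207)$&$(318,330)$&$(1.582,\ 1.751)$&2.308\\
3&$(45,50)$&$(158.84,172.36)$&$(318,330)$&$(0.395,\ 2.439)$&2.299\\
4&$(30,38)$&$(162.76,179.34)$&$(318,330)$&$(-1.691,\ 1.983)$&2.400\\
5&$(30,42)$&$(170.26,189.74)$&$(318,330)$&$(-2.684,\ 0.000)$&2.291\\
6&$(30,43)$&$(182.06,199.49)$&$(322,330)$&$(-1.295,\ -2.278)$&2.305\\
7&$(33,50)$&$(185.80,206.55)$&$(318,327)$&$(1.220,\ -2.332)$&2.285\\
8&$(39,50)$&$(154.78,157.10),\ (195,207)$&$(318,325)$&$(2.217,\ -0.775)$&2.249\\
\bottomrule
\end{tabular}
\caption{Eight subsets of $\Sigma$. Each satisfies
$|\int_{F_j}u|<2\cdot10^{-4}$. The last column is the distance from the origin to
the line through $Z(F_j)$ and $Z(F_{j+1})$, with $F_9=F_1$.}
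\label{tab:hept}
\end{table}

\begin{lemma}
\label{lem:hept}
One of the sets $F_j$ of Table~\ref{tab:hept} satisfies
$\frac14\int_{F_j}f_7>0.001$.
\end{lemma}

\begin{proof}
The points $Z(F_j)$ go once round the origin in order, and every $d_j$ exceeds
$2.24$. Their convex hull therefore contains the disc of radius $2.24$ about the
origin, so some $F=F_j$ has $\ip{Z(F)}{u(7\rho_7)}\ge2.24$.

The function $f_7^0$ has period $2\pi/7$, and solving \eqref{eq:ode} in Fourier
series gives
\[
  f_7^0(\theta)=\sum_{k\ge1\text{ odd}}\nu_k\cos7k\theta,\qquad
  \nu_k=\frac{2\,(-1)^{(k-1)/2}}{\pi k(49k^2-1)} .
\]
Here $\nu_1=1/(24\pi)$ and $|\nu_k|\le\nu_1/k^3$. As $F$ consists of at most four
intervals, $|\int_F\cos7k(\theta-\rho_7)\,d\theta|\le8/(7k)$. Also
$\sum_{k\ge3\text{ odd}}k^{-4}=\pi^4/96-1<0.0147$. With
Lemma~\ref{lem:apriori} we obtain
\[
  \frac14\int_Ff_7\ \ge\ \frac{2.24-8\cdot0.0147}{672\pi}
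  -\frac{0.081\cdot2\cdot10^{-4}}4\ >\ 0.001 .\qedhere
\]
\end{proof}

\subsection{The pentagon}

Divide $[0\dg,12\dg]$ into four \emph{cells} of length $3\dg$. On each cell, $w$
equals $\frac14$ on $(270\dg,306\dg)$, takes the further values listed in
Table~\ref{tab:weights}, and is zero elsewhere. For the four ends
$\theta=150\dg,210\dg,270\dg,330\dg$, the function $c$ equals a constant
$c_\theta$ on $J(\theta,3\dg)$, and it is zero elsewhere. We always take
$c_{150}=c_{330}=\frac12$. The other two constants are in the table.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4pt}
\begin{tabular}{cccccccc}
\toprule
cell&$w=\frac14$&$w=\frac12$&$w=\frac34$&$c_{210}$&$c_{270}$&$C$&$m_0$\\
\midrule
$[0,3]$&$(54,87)$&$(49,50)$&$(50,54),(306,313)$&0.64&0.70&0.004160&$(0.191293,-0.035856)$\\
$[3,6]$&$(54,84)$&$(312,315)$&$(52,54),(306,312)$&0.70&0.90&0.004073&$(0.177300,-0.085222)$\\
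$[6,9]$&$(54,81)$&$(309,315)$&$(267,270),(306,309)$&0.75&0.80&0.003911&$(0.150309,-0.148405)$\\
$[9,12]$&$(60,78)$&$(306,313)$&$(264,270)$&0.89&0.79&0.003360&$(0.110499,-0.199427)$\\
\bottomrule
\end{tabular}
\caption{The weights for the pentagon. The values of $C$ and $m_0$ include the
common piece $w=\frac14$ on $(270,306)$.}
\label{tab:weights}
\end{table}

Table~\ref{tab:ends} evaluates \eqref{eq:ab} and \eqref{eq:PhiG} at both endpoints
of each cell. It also specifies four lengths $x_\theta\le3\dg$, chosen so that the
vector
\[
  \varepsilon=G+\sum_\theta c_\theta\,U(\theta,x_\theta)
\]
nearly vanishes, and it lists $\Gamma=\sum_\theta c_\theta\,\kappa(x_\theta)$.

\begin{table}[ht]
\centering\small
\setlength{\tabcolsep}{4.5pt}
\begin{tabular}{ccccccccccc}
\toprule
cell&$\rho^*$&$\alpha$&$\beta$&$\Phi$&$G$&
$x_{150}$&$x_{210}$&$x_{270}$&$x_{330}$&$\Gamma$\\
\midrule
$[0,3]$&0&0.6824&0.1656&0.009207&$(0.04516,0.01282)$&2.32&2.80&0.62&0&0.000342\\
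       &3&0.7121&0.1191&0.009274&$(0.04342,0.02009)$&2.11&2.80&1.15&0&0.000350\\
$[3,6]$&3&0.5510&0.3502&0.009253&$(0.03728,0.03412)$&1.13&2.70&1.47&0&0.000330\\
       &6&0.5880&0.3059&0.009230&$(0.03350,0.03912)$&0.80&2.60&1.74&0&0.000334\\
$[6,9]$&6&0.3554&0.6091&0.009477&$(0.01996,0.05156)$&0&1.83&2.86&0&0.000388\\
       &9&0.4025&0.5684&0.009450&$(0.01353,0.05290)$&0&1.81&2.70&0.84&0.000371\\
$[9,12]$&9&0.1464&0.8299&0.009356&$(-0.00461,0.05590)$&0&0.87&2.90&2.05&0.000403\\
       &12&0.2008&0.7949&0.009265&$(-0.01296,0.05352)$&0&0.40&2.90&2.32&0.000405\\
\bottomrule
\end{tabular}
\caption{The endpoint values. In every row $\Phi-\Gamma>0.00885$ and
$|\varepsilon|<10^{-4}$.}
\label{tab:ends}
\end{table}

\begin{lemma}
\label{lem:pent}
On each cell, $w$ and $c$ satisfy the hypotheses of
Proposition~\ref{prop:interval}, and at both endpoints $\rho^*$
\[
  \Phi(\rho^*)+\ip{G(\rho^*)}t+\int_Jc\,f_3^+>0.0088 .
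\]
\end{lemma}

\begin{proof}
Shift the intervals on which $w>0$ by any $\rho$ in the cell. All of them stay in
$J_1\cup J_3$. Those of weight $\frac12$ or $\frac34$ lie in $E$, and those of
weight $\frac14$ or $\frac34$ miss $\Sigma$. This is (a).

The functions $\alpha$ and $\beta$ are sinusoids of period $2\pi$ and mean zero.
They are positive at both endpoints of the cell, hence throughout it. By
\eqref{eq:derivs}, $\alpha$ increases and $\beta$ decreases. The derivative of
$\alpha+\beta$ is $(\beta-\alpha)/\sqrt3$, which is monotone and has the same sign
at both endpoints. So $\alpha$, $\beta$ and $\alpha+\beta$ attain their maxima at
endpoints, and Table~\ref{tab:ends} gives (b).

The right side of (c) is non-negative on $J$. Indeed, on $(60\dg,90\dg)\cup J_2$
we have $w_5+\frac14\one_\Sigma\le\frac14$ and $\lambda\le\frac12$, and on the
rest of $J$ we have $w_5+\frac14\one_\Sigma\le\frac34$ and $\lambda\le\frac14$. On
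$J(\theta,3\dg)$ for $\theta=150\dg,210\dg,270\dg,330\dg$ it equals, respectively,
\[
  1-\frac{\alpha+\beta}2,\qquad1-\frac\alpha2,\qquad
  1-w_5-\frac\beta4,\qquad\frac34-\frac{\alpha+\beta}4 .
\]
In the third expression $w_5\le\frac14$ for the first cell and $w_5=0$ for the
others. By Table~\ref{tab:ends}, each expression is at least the corresponding
$c_\theta$. This is (c).

Finally, \eqref{eq:zone} gives
\[
  \int_Jc\,f_3^+\ \ge\ \sum_\theta c_\theta\int_{J(\theta,x_\theta)}f_3
  =\ip{\varepsilon-G}t-\Gamma .
\]
The quantity in the statement is therefore at least
$\Phi-\Gamma-|\varepsilon||t|>0.00885-0.073\cdot10^{-4}$.
\end{proof}

\subsection{Arithmetic}

The intervals, the values of $w$, the constants $c_\theta$ and the lengths
$x_\theta$ are exact choices, and the way they were found plays no part in the
proof. Every other entry is an explicit expression in sines and cosines, given to
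within one unit in its last place. For $C$ one uses \eqref{eq:excess}: if
$(\xi,\eta)$ lies within $18\dg$ of $\psi=j\cdot36\dg$, then
\[
  \int_\xi^\eta f_5^0
  =(-1)^j\Bigl(R\sin(\eta-\psi)-R\sin(\xi-\psi)-\frac{\eta-\xi}2\Bigr),
  \qquad R=0.5257311\ldots
\]
For $\Phi$ one needs the values of $a$ at $0\dg,3\dg,6\dg,9\dg,12\dg$, which are
\[
  0.0065965,\quad0.0063897,\quad0.0057697,\quad0.0047383,\quad0.0032983 .
\]

As an example, take the first row of Table~\ref{tab:ends}. The five intervals of
$w$, in increasing order, contribute
\[
  C=-0.000098-0.000276+0.002638+0.002690-0.000794=0.004160 .
\]
Then $\Phi=0.004160+0.004501+0.000546=0.009207$. The three non-zero vectors
$c_\theta U(\theta,x_\theta)$ are
\[
  (-0.01773,\ 0.00977),\qquad(-0.02746,\ -0.01497),\qquad(0.00004,\ -0.00757),
\]
and their sum cancels $G=(0.04516,\ 0.01282)$ to within $10^{-4}$. Their costs add
up to $\Gamma=0.000116+0.000214+0.000012=0.000342$.

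\subsection{What the certificate establishes}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
A convex set containing copies of the four test sets contains their convex hull
$K$. Suppose that \eqref{eq:assume} holds, and normalise as in
Section~\ref{sec:reduction}. Choose a cell containing $\rho$, and choose $F$ by
Lemma~\ref{lem:hept}. Proposition~\ref{prop:interval} and Lemma~\ref{lem:pent}
give
\[
  \area K>A_0+0.001+0.0088>0.8355,
\]
which contradicts \eqref{eq:assume}.
\end{proof}

\section{Scope of the method}
\label{sec:scope}

\subsection{Three test bodies}

With $F=\emptyset$ the argument makes no use of the heptagon. It then shows that
every placement of $D,B_3,B_5$ has hull area at least $A_0+0.0088>0.8345$.
Together with the placement in~\cite{Mishra}, this locates the minimum for those
three sets in $[0.8345,\,0.83479]$. So for three bodies the weights lose less than
$3\cdot10^{-4}$, even with $\Sigma$ held in reserve.

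\subsection{What remains in the present family}

The numerical placement reported in~\cite{Mishra} indicates that the four sets
cannot give more than about $0.8365$. We have not determined their minimum.
Proposition~\ref{prop:weights} counts the heptagon only in the directions
$\Sigma$. It ignores the area gained when the heptagon crosses a straight edge of
the hull of the other three bodies. Counting that area would bring in terms that
couple the heptagon to the triangle and the pentagon, and the two rotations would
no longer separate.

\section{Related problems}
\label{sec:related}

Proposition~\ref{prop:weights} uses nothing about the heptagon except that it lies
in $K$. Any other set of diameter one could take its place, and several could
divide $\Sigma$ among them. This leaves a smaller extremal problem: how small can
$\int_\Sigma(h_K-\frac12)$ be for a universal cover $K\supseteq D$? Any
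improvement on the value $0.004$ supplied by Lemma~\ref{lem:hept} would feed into
the same argument.

Zeng~\cite{Zeng} shows that the bounds obtained from the disc and all Reuleaux
polygons with a bounded number of arcs converge to $\Lambda$ as that number grows.
We do not know whether weighted estimates of the present kind can follow that
hierarchy to its limit. The value of $\Lambda$ remains undetermined, with
\[
  0.8355\le\Lambda\le0.8440935944 .
\]

\begin{thebibliography}{99}

\bibitem{BBG} J.~C. Baez, K.~Bagdasaryan and P.~Gibbs, The Lebesgue universal
covering problem, \emph{J. Comput. Geom.} 6 (2015), 288--299.

\bibitem{BS} P.~Brass and M.~Sharifi, A lower bound for Lebesgue's universal cover
problem, \emph{Internat. J. Comput. Geom. Appl.} 15 (2005), 537--544.

\bibitem{Elekes} G.~Elekes, Generalized breadths, circular Cantor sets, and the
least area UCC, \emph{Discrete Comput. Geom.} 12 (1994), 439--449.

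\bibitem{FR} I.~F\'ary and L.~R\'edei, Der zentralsymmetrische Kern und die
zentralsymmetrische H\"ulle von konvexen K\"orpern, \emph{Math. Ann.} 122 (1950),
205--220.

\bibitem{Gibbs2014} P.~Gibbs, A new slant on Lebesgue's universal covering
problem, arXiv:1401.8217, 2014.

\bibitem{Gibbs2018} P.~Gibbs, An upper bound for Lebesgue's covering problem,
arXiv:1810.10089, 2018.

\bibitem{Hansen} H.~C. Hansen, Small universal covers for sets of unit diameter,
\emph{Geom. Dedicata} 42 (1992), 205--213.

\bibitem{Khandhawit} T.~Khandhawit, Minimum-area convex hulls of three objects and
Moser's worm problem, arXiv:2612.00211, 2026.

\bibitem{Mazur} Mazur, A mixed-area lower bound for Moser's convex worm problem,
preprint, 2 September 2026, as cited in~\cite{Khandhawit}.

\bibitem{Mishra} U.~Mishra, Curves of constant width and a lower bound for
Lebesgue's universal covering problem, arXiv:2608.30538, 2026.

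\bibitem{Pal} J.~P\'al, \"Uber ein elementares Variationsproblem, \emph{Danske
Mat.-Fys. Meddelelser} III, no.~2 (1920), 1--35.

\bibitem{Schneider} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski
Theory}, 2nd expanded ed., Cambridge University Press, 2014.

\bibitem{Sprague} R.~Sprague, \"Uber ein elementares Variationsproblem,
\emph{Matematisk Tidsskrift B} (1936), 96--99.

\bibitem{Xie} N.~Xie, A certified lower bound for Lebesgue's universal cover
problem, arXiv:2606.04458, 2026.

\bibitem{Zeng} S.~Zeng, An exact hierarchy for Lebesgue's universal covering
constant and a certified 0.834 lower bound, arXiv:2609.01284, 2026.

\end{thebibliography}
\end{document}
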